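# NECESSARY AND SUFFICIENT CONDITIONS FOR THE GLOBAL EXPONENTIAL STABILIZATION OF FREEWAY MODELS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine exactly which inflows of a discrete-time freeway model with capacity drop must be metered, and how far, in order to make the uncongested equilibrium robustly globally exponentially stable. Stabilization is possible if and only if the smallest admissible inflows load every cell strictly below its queue discharge flow. This holds for the whole model class of Karafyllis, Kontorinaki and Papageorgiou, with no additional hypothesis. When the condition holds, their feedback law suffices; when it fails, no control strategy succeeds. Under each of three side conditions we also find the exact range of stabilizing gains, and an example shows that the side conditions cannot simply be omitted. The proofs provide explicit Lyapunov functions.

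## 1. Introduction

A congested freeway section can discharge fewer vehicles than it carries in free flow. Because of this capacity drop, a queue may persist under a demand that the road could otherwise serve. Ramp metering can remove the queue, but only some inflows are metered, and these cannot be reduced below certain minimum rates. A designer therefore needs to know which inflows, minimum rates and gains are enough.

Karafyllis, Kontorinaki and Papageorgiou [1] considered a class of models that contains the Cell Transmission Model (CTM) [2], allows capacity drop as in [3], and leaves the merging priorities unknown. They constructed a feedback law that achieves robust global exponential stability for some set of metered inflows, sufficiently small minimum rates and sufficiently large gains. They point out that their estimates may be conservative. The result was later made adaptive [4] and extended to uncertain acyclic networks [5], again with sufficient conditions on the design. Sufficient conditions for open-loop stability are given in [6].

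Sharp results are available in more special settings. Without capacity drop, strictly feasible demands lead to a globally attractive uncongested equilibrium, on a freeway [7] and on polytrees [8]. For a single bottleneck with capacity drop, the role of the dropped capacity as a threshold is known; see [9, 10] for speed limit control and [11] for ramp metering. We know of no exact criterion for the model of [1], in which every cell may break down and the dynamics are not monotone.

This paper provides the following:

- a necessary and sufficient condition for stabilizability with given metered inflows and minimum rates, under the assumptions of [1] alone (Theorem 2.1);
- a necessary and sufficient condition on the gains for the absence of other closed-loop equilibria, which is also equivalent to robust global exponential stability under each of three side conditions (Theorem 2.2);
- an example in which the law of [1] creates a periodic orbit although the closed-loop equilibrium is unique (Example 4.3).

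We keep the feedback law of [1], in the matrix form of [5]. Cumulative vehicle counts, our main tool, go back to Newell [12] and are used for ramp metering in [1, 13]. The separate treatment of positive and negative deviations is taken from [5].

**Definitions and Notation.** We write $[y]_+=\max(0,y)$ and $|x|$ for the Euclidean norm. Vector inequalities are componentwise. A superscript $+$ denotes the value at the next time step. Let $x^*$ be an equilibrium of $x^+=F(d,x)$, $x\in S$, for all values of the disturbance $d$.

**Definition 1.1:** *The point $x^*$ is Robustly Globally Exponentially Stable (RGES) if there are $M>0$ and $\rho\in(0,1)$ such that $|x(t)-x^*|\le M\rho^t|x(0)-x^*|$ for all $t\ge0$, all initial states in $S$ and all disturbance sequences.*

**Definition 1.2:** *A Lyapunov function with exponent 1 is a function $V$ on $S$ that lies between two positive multiples of $|x-x^*|$ and satisfies $V(F(d,x))\le\rho V(x)$ for all $d$ and $x$, with a constant $\rho<1$.*

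Iterating the last inequality shows that such a function implies RGES.

## 2. Freeway Models and Main Results

### *2.I. The Model*

The freeway has $n$ cells, and cell $j$ holds $x_j\in(0,a_j]$ vehicles. Let $S=\prod_j(0,a_j]$. Cell $j$ has a demand function $f_j$ and the supply function

$$g_j(z)=\min\big(q_j,\,c_j(a_j-z)\big),\qquad q_j>0,\quad c_j\in(0,1].$$

It receives an attempted external inflow $u_j\ge0$, with $u_1>0$. For $j<n$, a fraction $p_j\in[0,1)$ of its outflow leaves by an off-ramp. We abbreviate $f_j=f_j(x_j)$ and $g_j=g_j(x_j)$, and set $f_0=p_0=0$. System (2.15) of [1] is

$$x_j^+=x_j+I_j-O_j,\qquad I_j=\min\big(g_j,\;u_j+(1-p_{j-1})f_{j-1}\big),\tag{2.1}$$

where $O_n=f_n$ and, for $j<n$,

$$O_j=(1-d_{j+1})\min\Big(f_j,\frac{[g_{j+1}-u_{j+1}]_+}{1-p_j}\Big)+d_{j+1}\min\Big(f_j,\frac{g_{j+1}}{1-p_j}\Big).\tag{2.2}$$

The disturbances $d_j(t)\in[0,1]$ are the unknown priorities: $d_j=0$ favours the ramp and $d_j=1$ the mainline. Our standing assumption is that of [1].

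**(H)** *Each $f_j$ is continuous on $[0,a_j]$, with $0<f_j(z)<z$ for $z>0$. For some $\delta_j\in(0,a_j]$, it increases on $[0,\delta_j]$ and is non-increasing on $[\delta_j,a_j]$. On $(0,\delta_j)$ it is $C^1$ with $f_j'\le1$. For some $L_j\in(0,1)$ and $\tilde\delta_j\in(0,\delta_j]$, we have $f_j'\ge1-L_j$ on $(0,\tilde\delta_j)$.*

The load that an inflow vector $u$ puts on cell $j$ is

$$\varphi_j(u)=\sum_{i=1}^j u_i\prod_{l=i}^{j-1}(1-p_l).$$

As in [1], we fix nominal inflows $u^*$ and an uncongested equilibrium $x^*$:

$$0<x_j^*<\tilde\delta_j,\qquad f_j(x_j^*)=\varphi_j^*:=\varphi_j(u^*)<g_j(x_j^*).\tag{2.3}$$

Since $f_j(a_j)>0=g_j(a_j)$, we may define

$$\kappa_j=\max\{z: f_j(z)\le g_j(z)\}\in(x_j^*,a_j),\qquad D_j=f_j(\kappa_j)=g_j(\kappa_j)>0.\tag{2.4}$$

We call $D_j$ the *discharge flow* of cell $j$. It is the height of the last intersection of the demand and supply curves.

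### *2.II. Main Results*

Let $b$ be the vector of minimum rates, with $0\le b\le u^*$ and $b_1>0$. The metered inflows form the set $R=\{i:b_i<u_i^*\}$. Put

$$\psi_j=\varphi_j(b),\qquad \zeta_j=a_j-\psi_j/c_j\in(x_j^*,a_j).$$

For gains $\gamma_{ij}\ge0$, consider the feedback law

$$u_i=k_i(x)=\max\Big(u_i^*-\sum_{j=1}^n\gamma_{ij}[x_j-x_j^*]_+,\;b_i\Big).\tag{2.5}$$

Thus $k_i\equiv u_i^*$ for $i\notin R$. The law of [1] is the special case

$$\gamma_{ij}=\tau^{-1}(u_i^*-b_i)\sigma^j,\qquad \sigma\in(0,1],\quad\tau>0.\tag{2.6}$$

**Theorem 2.1:** *Under (H) and (2.3), the following statements are equivalent.*

*(a) $\varphi_j(b)<D_j$ for $j=1,\dots,n$.*

*(b) For $d\equiv(1,\dots,1)$ and every initial state, some input sequence $u(t)\ge b$ gives $x(t)\to x^*$.*

*(c) Some feedback law $k\ge b$, with $k_i\equiv u_i^*$ for $i\notin R$, makes $x^*$ RGES.*

*(d) For every $\sigma\in(0,1]$ there is $\bar\tau>0$ such that, for all $\tau\in(0,\bar\tau)$, the closed loop with (2.5), (2.6) has a Lyapunov function with exponent 1.*

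*If (a) holds, one may take $\bar\tau=\min\big(\tau^*,\min_j\sigma^j(\zeta_j-x_j^*)\big)$, where*

$$\tau^*=\min_{j:\,\varphi_j^*>D_j}\frac{\sigma^j(\varphi_j^*-\psi_j)}{\ell_j},\qquad \ell_j=\max_{\delta_j\le z\le\kappa_j}\frac{\varphi_j^*-f_j(z)}{z-x_j^*},\tag{2.7}$$

*and the minimum over the empty set is $+\infty$.*

We turn to the gains. For $z\ge x_j^*$, define

$$K_{ij}(z)=\max\big(u_i^*-\gamma_{ij}(z-x_j^*),\,b_i\big),\qquad \Phi_j(z)=\varphi_j\big(K_{1j}(z),\dots,K_{nj}(z)\big).$$

So $\Phi_j(z)$ is the load that the controller puts on cell $j$ when $x_j=z$ and no other cell exceeds its equilibrium value. The decisive condition is

$$\Phi_j(z)<f_j(z)\quad\text{for all } z\in(x_j^*,\kappa_j],\quad j=1,\dots,n.\tag{2.8}$$

**Theorem 2.2:** *Assume (H) and (2.3), and consider the closed loop with (2.5).*

*(a) For each constant $d$, the point $x^*$ is the only equilibrium in $S$ if and only if (2.8) holds. In particular, (2.8) is necessary for RGES.*

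*(b) Suppose that one of the following holds:*

- *(i) $f_j(a_j)\ge D_j$ for all $j$;*
- *(ii) $K_{ij}(\zeta_j)=b_i$ for all $i\le j$;*
- *(iii) every map $z\mapsto z-f_j(z)+g_j(z)$ is non-decreasing, and $K_{ij}(\kappa_j)\le K_{i,j+1}(\kappa_{j+1})$ for all $i\le j<n$.*

*Then $x^*$ is RGES if and only if (2.8) holds. In that case (3.7) below is a Lyapunov function with exponent 1.*

Condition (i) says that the demand does not fall below the discharge flow beyond $\kappa_j$. It holds for the CTM and for both examples of [1]. Condition (ii) says that the metering is saturated once the supply of a cell has fallen to its minimum load. The first half of (iii) holds whenever $g_j=q_j$ on $[0,\delta_j]$, as in the Godunov scheme.

**Corollary 2.3:** *For the gains (2.6), condition (2.8) is equivalent to*

$$\varphi_j(b)<D_j\ \text{ for all } j,\qquad\text{and}\qquad \tau<\tau^*.\tag{2.9}$$

*Hence (2.9) is necessary and sufficient for RGES for every $\sigma\in(0,1]$ if (i) holds. The same is true if the first half of (iii) holds and $\sigma(\kappa_{j+1}-x_{j+1}^*)\le\kappa_j-x_j^*$ for $j<n$.*

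**Corollary 2.4:** *Without control, $x^*$ is RGES if and only if $\varphi_j^*<D_j$ for all $j$. More generally, let $R\subseteq\{i:u_i^*>0\}$ and $\pi_j=\prod_{l=j}^{n-1}(1-p_l)$. Metering the inflows in $R$, with suitable minimum rates $b_i\in(0,u_i^*)$, can make $x^*$ RGES if and only if*

$$\sum_{i\le j,\ i\notin R}\pi_iu_i^*<\pi_jD_j,\qquad j=1,\dots,n.\tag{2.10}$$

These results strengthen Theorem 2.1 of [1] in three ways.

- The sufficient conditions (3.11), (3.12) of [1] on $R$ and $b$ are replaced by exact ones. Statement (b) of Theorem 2.1 shows that memory, prediction and inflows above $u^*$ cannot improve on them.
- Every stabilizer constructed in [1] is covered. Its parameter satisfies $\tau<\sigma^j(\mu_j-x_j^*)$, where the constants $\mu_j$ of [1, (3.7)] are smaller than $\zeta_j$, so that (ii) holds.
- A smallest set $R$ is easy to compute. The right side of (2.10) can be replaced by $\min_{l\ge j}\pi_lD_l$. Regard inflow $j$ as a job with processing time $\pi_ju_j^*$ and a due date just below this number. Minimizing $|R|$ then means minimizing the number of late jobs on one machine, which Moore's algorithm [14] does.

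The proof rests on the excess number $W_j$ of vehicles in the first $j$ cells. This number falls whenever cell $j$ discharges more than its commanded load. We therefore weight the excess in cell $j$ by an exponential of $W_j$. A second function deals with cells so dense that their demand is below even the minimum load. Such a shortfall of flow may travel back and forth without shrinking, but each move lowers a bounded potential built from $W_j$.

## 3. Proof of Main Results

We first remove the off-ramps. Multiply $x_j,u_j,b_j,a_j,q_j$ by $\pi_j$, replace $f_j(z)$ by $\pi_jf_j(z/\pi_j)$, and replace $\gamma_{ij}$ by $\pi_i\gamma_{ij}/\pi_j$. Since $\pi_j(1-p_{j-1})=\pi_{j-1}$, the result is (2.1), (2.2), (2.5) with all $p_j=0$. Assumption (H), conditions (2.3), (2.8), (i)–(iii), and statements (a), (b) of Theorem 2.1 are unaffected.

Except where the special gains (2.6) are used, we therefore take $p_j=0$, so that $\varphi_j(u)=u_1+\dots+u_j$. Put

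$$e_j=x_j-x_j^*,\qquad W_j=\sum_{i\le j}e_i,\qquad L=\max_jL_j,\qquad \omega=\min_j\big(g_j(x_j^*)-\varphi_j^*\big)>0,\qquad \bar a=\sum_ja_j,$$

and $e_0=W_0=O_0=\varphi_0=\varphi_0^*=\psi_0=0$. We use the following consequences of the assumptions.

**(C1)** *The map $z\mapsto z-f_j(z)$ is non-decreasing, and $f_j-\varphi_j^*\le[e_j]_+$. On $[0,\tilde\delta_j]$, the difference quotients of $f_j$ lie in $[1-L,1]$. On any interval, $f_j$ attains its minimum at an endpoint.*

**(C2)** *The function $g_j$ is concave and non-increasing, and $g_j\ge\varphi_j^*+\omega-[e_j]_+$. The function $\Phi_j$ is convex and non-increasing, with $\Phi_j(x_j^*)=\varphi_j^*$ and $\Phi_j\ge\psi_j$. If $x_j\ge x_j^*$, then $k_i(x)\le K_{ij}(x_j)$ and $\varphi_j(k(x))\le\Phi_j(x_j)$.*

Both follow directly from (H) and the definitions.

**(C3)** *Let $0\le y\le D_j$, let $\underline z$ be the smallest solution of $f_j(z)=y$, and let $\overline z=a_j-y/c_j$. Then $\underline z\le\kappa_j\le\overline z$, and $f_j,g_j\ge y$ on $[\underline z,\overline z]$.*

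Indeed, on $[\underline z,\kappa_j]$ we have $g_j\ge D_j$ and, by (C1), $f_j\ge y$. On $[\kappa_j,\overline z]$ we have $f_j\ge g_j\ge y$.

**(C4)** *For all $d$, we have $\min(f_j,g_{j+1}-u_{j+1})\le O_j\le f_j$ for $j<n$, and $I_j\le O_{j-1}+u_j$ for all $j$. Consequently,*

$$W_j^+\le W_j+\varphi_j(u)-O_j.\tag{3.1}$$

The first inequalities follow from (2.2) and imply the bound on $I_j$. Summation gives (3.1).

We now introduce the parts of the Lyapunov function. The four lemmas below hold for all $x\in S$ and all $d$, and are proved in the Appendix. Let $\beta=(1-L)/6$, and choose $\eta>0$ with

$$\eta\le\min(\tilde\delta_j,\kappa_j)-x_j^*\ \text{ for all } j,\qquad \exp(-\omega/\eta)\le\beta/2.$$

In particular, $\omega\ge2\eta$. Define

$$T=\max_{1\le j\le n}T_j,\qquad T_j=\beta^j\min([e_j]_+,\eta)\exp(W_j/\eta),\qquad N=\sum_{j=1}^n\beta^j[-e_j]_+.\tag{3.2}$$

Since $|W_j|\le\bar a$, the function $T$ lies between two positive multiples of $\max_j[e_j]_+$, and $T\le\bar T:=\eta\exp(\bar a/\eta)$.

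**Lemma 3.1:** *Let $0\le u\le u^*$ and $\theta>0$. Suppose that $f_j(x_j)\ge\varphi_j(u)+\theta$ for every $j$ with $e_j\ge\eta$. Then $T^+\le\rho_1T$, where $\rho_1=\max\big((1+L)/2,\exp(-\theta/\eta)\big)$.*

**Lemma 3.2:** *There is $C_0>0$ such that $N^+\le(L+\beta)N+C_0T$ when $u=k(x)$.*

For the next lemma, assume that $\psi_j<D_j$ for all $j$, so that $\zeta_j>\kappa_j$. Define the shortfalls of demand and supply

$$A_j=[\psi_j-f_j]_+,\qquad B_j=[\psi_j-g_j]_+=c_j[x_j-\zeta_j]_+,\qquad A_0=B_{n+1}=0.$$

For each cell boundary $j=0,\dots,n$, put

$$E_j=\max(A_j,B_{j+1}),\qquad P_j=W_j+E_j-j\omega/2.$$

Then $|P_j|\le\bar P:=\bar a+\psi_n+n\omega/2$. Let

$$m=\min_j\min_{[\zeta_j,a_j]}(f_j-g_j)>0,\qquad s_0=\min(1-L,c_1,\dots,c_n),$$

$$\varepsilon=\tfrac12\min(1,m/\psi_n),\qquad \lambda=\frac2\omega\ln\frac2{s_0},$$

and define

$$Y=\max_{0\le j\le n}\frac{E_j}{1-\chi(P_j)},\qquad \chi(P)=\varepsilon\exp\big(\lambda(P-\bar P)\big).\tag{3.3}$$

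**Lemma 3.3:** *Suppose that $\psi_j<D_j$ for all $j$. Then $\max_jB_j\le Y\le2|e|$. If $b\le u\le u^*$ and*

$$u_j\le b_j+[g_j(x_j)-\psi_j]_+\quad\text{for all } j,\tag{3.4}$$

*then $Y^+\le\big(1-\varepsilon\exp(-2\lambda\bar P)\big)Y$.*

Finally, when (2.8) holds, put $\tilde\psi_j=\Phi_j(\kappa_j)\in(0,D_j)$ and $\tilde\zeta_j=a_j-\tilde\psi_j/c_j\in(\kappa_j,a_j)$. Let $\tilde m=\min_j\min_{[\tilde\zeta_j,a_j]}(f_j-g_j)>0$ and $\nu=\min_j\min(c_j,\tilde m/a_j)$. Define

$$\tilde Y=\sum_{j=1}^n(2/\nu)^j\tilde B_j,\qquad \tilde B_j=[\tilde\psi_j-g_j]_+=c_j[x_j-\tilde\zeta_j]_+.\tag{3.5}$$

**Lemma 3.4:** *If (2.8) and (iii) hold and $u=k(x)$, then $\tilde Y^+\le(1-\nu/2)\tilde Y$.*

**Proof of Theorem 2.2(a):** Fix $d$. The closed-loop formulas define a continuous self-map of the closed box $\prod_j[0,a_j]$. Its fixed points lie in $S$: at a fixed point, $x_i=0$ forces $I_i=0$, hence $x_{i-1}=0$, and eventually $k_1(x)=0$, contrary to $b_1>0$.

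**(Claim)** *Let $u=k(x)$ and $1\le j\le n+1$. Suppose that $O_{j-1}=f_{j-1}$, and that for every $i<j$ we have $I_i=O_i$ and (2.8) holds for the index $i$. Then $x_i\le x_i^*$ and $f_i=\varphi_i(u)$ for all $i<j$.*

By (C4), $O_i\le\varphi_i(u)$ for $i<j$. Suppose that $O_i=f_i$ for some $1\le i<j$. Then $f_i=I_i\le g_i$, so $x_i\le\kappa_i$. If $x_i>x_i^*$, then $f_i\le\varphi_i(u)\le\Phi_i(x_i)$, contrary to (2.8). Hence $x_i\le x_i^*$, and $I_i=f_i\le\varphi_i^*<g_i$. It follows that $I_i=u_i+f_{i-1}<g_i$, and so $O_{i-1}=f_{i-1}$. Downward induction proves the Claim.

Assume (2.8). The Claim with $j=n+1$ shows that every equilibrium satisfies $x\le x^*$. Then $k(x)=u^*$ and $f_i=\varphi_i^*$ for all $i$, so $x=x^*$.

Conversely, let $j$ be the first index for which (2.8) fails. We first find $z\in(x_j^*,\kappa_j]$ with

$$f_j(z)=\min\big(g_j(z),\Phi_j(z)\big).\tag{3.6}$$

Since $\Phi_j<f_j$ just to the right of $x_j^*$, there is $z_1\in(x_j^*,\kappa_j]$ with $\Phi_j(z_1)=f_j(z_1)$. If $f_j(z_1)\le g_j(z_1)$, take $z=z_1$. Otherwise the convex function $\Phi_j-g_j$ is negative at $x_j^*$ and positive at $z_1$. It is then positive at $\kappa_j$, and we take $z=\kappa_j$.

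Let $X$ be the part of the closed box where $x_j=z$ and $x_i\le x_i^*$ for $i>j$. On $X$ we have $f_i\le\varphi_i^*$ for $i\ge j$. Hence $O_i=f_i$ for $i\ge j$, and (C1) gives $x_i^+\le x_i^*$ for $i>j$. The closed-loop map, with its $j$-th component replaced by $z$, thus maps $X$ into itself. By Brouwer's theorem it has a fixed point $x$.

At this point, (C4) gives $I_j\le\varphi_j(k(x))\le\Phi_j(z)$, so $I_j\le f_j(z)$ by (3.6). Suppose that the inequality is strict. Then $I_j=k_j(x)+f_{j-1}<g_j(z)$, so $O_{j-1}=f_{j-1}$ and the Claim applies. Only cell $j$ exceeds its equilibrium value, and therefore $I_j=\varphi_j(k(x))=\Phi_j(z)\ge f_j(z)$, a contradiction. Hence $I_j=f_j(z)=O_j$, and $x\ne x^*$ is an equilibrium. ◁

**Proof of Theorem 2.2(b):** Necessity follows from part (a). Assume (2.8), so that $\psi_j\le\Phi_j(\kappa_j)<D_j$. In each case we find a function $Z$, numbers $\xi_j\in(\kappa_j,a_j]$, and constants $z_0>0$ and $\rho_2\in[0,1)$ with these properties:

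- $0\le Z\le C|e|$ for some constant $C$, and $Z^+\le\rho_2Z$ in closed loop;
- $\Phi_j<f_j$ on $(x_j^*,\xi_j]$ for all $j$;
- $Z(x)\le z_0$ implies $x_j\le\xi_j$ for all $j$.

*Case (i).* Take $Z=0$ and $\xi_j=a_j$. For $z\ge\kappa_j$, (C1) gives $f_j(z)\ge D_j>\Phi_j(\kappa_j)\ge\Phi_j(z)$.

*Case (ii).* Take $Z=Y$. The concave function $g_j-\Phi_j$ is positive at $x_j^*$ and zero at $\zeta_j$. Hence $\Phi_j\le g_j$ on $[x_j^*,\zeta_j]$. We check (3.4) in three ranges:

- if $x_j<x_j^*$, then $k_j(x)-b_j\le\varphi_j^*-\psi_j\le g_j-\psi_j$;
- if $x_j^*\le x_j\le\zeta_j$, then $k_j(x)-b_j\le\Phi_j(x_j)-\psi_j\le g_j-\psi_j$;
- if $x_j>\zeta_j$, then $k_j(x)=b_j$.

So Lemma 3.3 applies. On $(\kappa_j,\zeta_j]$ we have $\Phi_j\le g_j<f_j$. By continuity we may take $\xi_j$ slightly larger than $\zeta_j$, and $z_0=\min_jc_j(\xi_j-\zeta_j)$.

*Case (iii).* Take $Z=\tilde Y$ and use Lemma 3.4. On $(\kappa_j,\tilde\zeta_j]$ we have $\Phi_j\le\tilde\psi_j\le g_j<f_j$. Take $\xi_j$ slightly larger than $\tilde\zeta_j$, and $z_0=\min_jc_j(\xi_j-\tilde\zeta_j)$.

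In all three cases, let

$$\theta=\min_j\ \min_{[x_j^*+\eta,\,\xi_j]}(f_j-\Phi_j)>0.$$

If $Z(x)\le z_0$, then Lemma 3.1 applies to $u=k(x)$, by (C2). Otherwise $T^+\le\bar T\le\bar TZ/z_0$. Thus $T^+\le\rho_1T+\bar TZ/z_0$ on all of $S$. Define

$$V=N+M_1T+M_2Z,\qquad M_1=\frac{2C_0}{1-\rho_1},\qquad M_2=\frac{2M_1\bar T}{z_0(1-\rho_2)}.\tag{3.7}$$

With Lemma 3.2 we obtain

$$V^+\le(L+\beta)N+\frac{1+\rho_1}2M_1T+\frac{1+\rho_2}2M_2Z\le\rho V$$

for a constant $\rho<1$. The terms $N$ and $T$ are comparable to the negative and positive parts of $e$, respectively, and $0\le Z\le C|e|$. So $V$ is a Lyapunov function with exponent 1. ◁

**Proof of Corollary 2.3:** In the original variables, the gains (2.6) give

$$\Phi_j(z)=\max\Big(\psi_j,\ \varphi_j^*-\tau^{-1}\sigma^j(\varphi_j^*-\psi_j)(z-x_j^*)\Big).$$

Condition (2.8) implies $\psi_j<D_j$, so assume this inequality. On $(x_j^*,\delta_j]$ we have $f_j>\varphi_j^*\ge\Phi_j$. On $[\delta_j,\kappa_j]$, if this interval is non-empty, we have $f_j\ge D_j>\psi_j$. Hence (2.8) reduces to

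$$\varphi_j^*-f_j(z)<\tau^{-1}\sigma^j(\varphi_j^*-\psi_j)(z-x_j^*)\quad\text{for }\delta_j\le z\le\kappa_j.$$

If $\varphi_j^*<D_j$, the left side is negative. If $\varphi_j^*=D_j$, it is non-positive and the right side is positive. If $\varphi_j^*>D_j$, then $\kappa_j>\delta_j$ and the inequality means $\tau\ell_j<\sigma^j(\varphi_j^*-\psi_j)$. This proves the equivalence with (2.9).

The stated restriction on $\sigma$ implies the second half of (iii). Theorem 2.2(b) gives the remaining assertions. ◁

**Proof of Theorem 2.1:** Assume (a). Then $\tau^*>0$, since $\varphi_j^*>D_j$ implies $\varphi_j^*>\psi_j$. For $\tau<\bar\tau$, condition (2.8) holds by Corollary 2.3. Condition (ii) holds because $\tau\le\sigma^j(\zeta_j-x_j^*)$ for all $j$. Theorem 2.2(b) gives (d). The implications (d)⇒(c)⇒(b) are immediate.

Now suppose that (a) fails, and take $p_i=0$ as above. Choose $j$ to maximize $\psi_j-D_j$, and let $\Delta\ge0$ be the maximum. Define

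$$y_i=\max\big(0,\min(\psi_i-\Delta,\,D_j)\big),\qquad i=0,\dots,n.$$

Then $y_0=0$ and $y_j=D_j$. For $i\ge1$ we have $y_i\le D_i$ and $y_{i-1}\le y_i\le y_{i-1}+b_i$. Let $[\underline z_i,\overline z_i]$ be the interval of (C3) for cell $i$ and the value $y_i$, and let

$$X=\{x\in S:\ x_j=\kappa_j,\ \ \underline z_i\le x_i\le\overline z_i\text{ for all } i\}.$$

This set contains $(\kappa_1,\dots,\kappa_n)$. Take $x\in X$, any $u\ge b$, and $d=(1,\dots,1)$. By (C3),

$$I_i\ge\min(y_i,\,b_i+y_{i-1})=y_i.$$

Also $O_i=\min(f_i,g_{i+1})\ge y_i$ for $i<n$, and $O_n=f_n\ge y_n$. The maps $z-f_i(z)$ and $z+c_i(a_i-z)$ are non-decreasing, so

$$\underline z_i\le x_i-f_i+y_i\le x_i^+\le x_i+c_i(a_i-x_i)-y_i\le\overline z_i.$$

Moreover, $I_j$ and $O_j$ are at least $y_j=D_j$ and at most $g_j(\kappa_j)=f_j(\kappa_j)=D_j$. Hence $x_j^+=\kappa_j$, and $X$ is invariant under every input $u\ge b$. Since $\kappa_j>x_j^*$, statement (b) fails. ◁

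Corollary 2.4 follows from Theorem 2.1. Take $b=u^*$ for the first assertion. For the second, use $\pi_j\varphi_j(b)=\sum_{i\le j}\pi_ib_i$ and let $b_i$ be small for $i\in R$.

## 4. Illustrative Examples

**Example 4.1:** Example 4.1 of [1] has four identical cells and no off-ramps. The inflows are $u_1^*=35.5$, $u_2^*=u_4^*=0$ and $0<u_3^*<0.5$. It is found there that metering $u_1$ alone suffices when $u_3^*<0.1$. With the constant $C=0.005$ used there, condition (3.12) of [1] also requires $b_1<0.05$.

Here $\kappa_j=370/9$ and $D_j=35$. By Theorem 2.1, the inflow $u_1$ must be metered, and metering it alone suffices on the whole range $u_3^*<0.5$. The admissible minimum rates are exactly those with $b_1<35-u_3^*$. ◁

**Example 4.2:** Example 4.2 of [1] has five cells with triangular fundamental diagrams and a single inflow. Here $(\kappa_j,D_j)=(87.2,\,18)$ for $j\le4$, and $(\kappa_5,D_5)=(72.25,\,17)$. By Corollary 2.4, the open loop is RGES exactly when $u_1^*<17$. This proves the threshold observed by simulation in [1].

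Take $u_1^*=19.99$ and the law

$$u_1=\max\Big(u_1^*-\gamma\sum_j\sigma^j[x_j-x_j^*]_+,\ b_1\Big).$$

Condition (i) holds, with $\ell_j=1.99/43.222$ for $j\le4$ and $\ell_5=2.99/17.2775$. By Corollary 2.3, the closed loop is RGES if and only if

$$b_1<17\qquad\text{and}\qquad\gamma\sigma^5>2.99/17.2775\approx0.173.$$

The estimate in [1] requires $\tau=(19.99-b_1)/\gamma<0.0275\,\sigma^5$, and hence $\gamma\sigma^5>108$.

For $\sigma=0.7$, the exact bound is $\gamma>1.0296\ldots$. The value $\gamma=0.6$, which was selected by simulation in [1], is therefore not globally stabilizing. It leaves a second equilibrium with $x_1=\dots=x_4\approx43.933$ and $x_5\approx55.175$. ◁

**Example 4.3:** We show that (2.8) alone does not imply RGES, even for the gains (2.6). Take $n=3$, $p_j=0$, $a_j=q_j=62$ and $c_j=1$. Let $h(z)=z/2+z^2/16$ on $[0,4]$ and $h(z)=z-1$ for $z\ge4$. The demand functions are:

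- $f_1=h$;
- $f_2=h$ on $[0,49]$, and $f_2$ is affine on $[49,62]$ with $f_2(62)=13$;
- $f_3=h$ on $[0,45]$, $f_3$ is affine on $[45,46]$, and $f_3(z)=63-z$ on $[46,62]$.

Assumption (H) holds, and (2.3) holds with $u^*=(12,0,18)$ and $x^*=(13,13,31)$. We have $\kappa_j=31.5$ and $D_j=30.5>\varphi_j^*$ for all $j$. So (2.8) holds for all gains, and the open loop is RGES.

Apply (2.5), (2.6) with $b=(12,0,1)$, $\sigma=0.01$ and $\tau=0.1$, that is,

$$u_3=\max\Big(18-170\sum_j\sigma^j[e_j]_+,\ 1\Big).$$

Let $d\equiv0$. In the following table $I_1=12$ and $I_2=O_1$.

| $x$ | $u_3$ | $O_1$ | $O_2$ | $I_3$ | $O_3$ |
|---|---|---|---|---|---|
| $(35,49,15)$ | $1$ | 13 | 46 | 47 | 14 |
| $(34,16,48)$ | $1$ | 33 | 13 | 14 | 15 |
| $(13,36,47)$ | $>17$ | 12 | 0 | 15 | 16 |
| $(13,48,46)$ | $>17$ | 12 | 0 | 16 | 17 |
| $(13,60,45)$ | $>17$ | 2 | 0 | 17 | 44 |
| $(23,62,18)$ | $1$ | 0 | 13 | 14 | 17 |

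Each state is mapped to the next, and the last to the first. The closed loop thus has an orbit of period six, although $x^*$ is its only equilibrium. The second half of (iii) holds here, so the first half cannot be dropped. ◁

## 5. Conclusions

For the freeway models of [1], the inequalities $\varphi_j(b)<D_j$ decide whether robust global exponential stabilization is possible. They identify the inflows that must be metered and the admissible minimum rates, and they give an exact open-loop criterion. Under any of conditions (i)–(iii), the law (2.5) is stabilizing precisely when it leaves no other equilibrium.

Example 4.3 shows that the last statement is false without a side condition. We have not determined whether the second half of (iii) can be dropped when the first half holds. The decay rates given by (3.7) are not claimed to be sharp. Our arguments use the linear order of the cells and do not cover the general acyclic networks of [5].

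## Appendix

**Proof of Lemma 3.1:** Fix $j$ and put $T_0=0$. We always have $T_j^+\le\beta^j\eta\exp(W_j^+/\eta)$. There are three cases.

*Case 1: $O_j<f_j$.* Then $j<n$, and (C4), (C2) give

$$O_j\ge g_{j+1}-u_{j+1}^*\ge\varphi_j^*+\omega-[e_{j+1}]_+.$$

If $e_{j+1}\ge\eta$, then (3.1) gives $W_j^+\le W_{j+1}-\omega$. Hence

$$T_j^+\le\beta^{-1}\exp(-\omega/\eta)\,T_{j+1}\le T/2.$$

If $e_{j+1}<\eta$, then $f_j>O_j\ge\varphi_j^*+\eta$. So $e_j>\eta$ by (C1), and $W_j^+\le W_j-\eta$ by (3.1). Hence $T_j^+\le\exp(-1)T_j\le T/2$.

*Case 2: $O_j=f_j$ and $e_j\ge\eta$.* The hypothesis and (3.1) give $W_j^+\le W_j-\theta$. Hence $T_j^+\le\exp(-\theta/\eta)T_j$.

*Case 3: $O_j=f_j$ and $e_j<\eta$.* By (C1), $e_j-f_j+\varphi_j^*\le L[e_j]_+$. Since $I_j\le u_j^*+f_{j-1}\le\varphi_j^*+[e_{j-1}]_+$, we get

$$\min([e_j^+]_+,\eta)\le L[e_j]_++\min([e_{j-1}]_+,\eta).$$

By (3.1),

$$W_j^+\le W_j+\varphi_j^*-f_j\le W_{j-1}+L[e_j]_+\le W_{j-1}+\eta.$$

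If $e_j>0$, the first of these inequalities also gives $W_j^+\le W_j$. Therefore

$$T_j^+\le LT_j+\beta\exp(1)\,T_{j-1}\le\frac{1+L}2\,T.\qquad◁$$

**Proof of Lemma 3.2:** Let $r=\max_l[e_l]_+$. By (C1) and (C2),

$$x_j-f_j\ge x_j^*-\varphi_j^*-L[-e_j]_+,\qquad g_j\ge\varphi_j^*-r,\qquad k_j(x)\ge u_j^*-r\sum_l\gamma_{jl}.$$

We also have

$$f_{j-1}\ge\varphi_{j-1}^*-[-e_{j-1}]_+-r\varphi_{j-1}^*/\eta.$$

For $e_{j-1}\le\eta$ this follows from (C1), and for $e_{j-1}>\eta$ the right side is negative. Since $x_j^+\ge x_j-f_j+I_j$, we obtain

$$[-e_j^+]_+\le L[-e_j]_++[-e_{j-1}]_++Cr,\qquad C=1+\varphi_n^*/\eta+\max_i\sum_l\gamma_{il}.$$

Multiply by $\beta^j$ and sum, to get $N^+\le(L+\beta)N+Cr$. Finally, $r\le\beta^{-n}(\bar a/\eta)\exp(\bar a/\eta)\,T$. ◁

**Proof of Lemma 3.3:** Let $\bar x_j\le x_j^*$ solve $f_j(\bar x_j)=\psi_j$. By (C3), $A_j=0$ when $x_j\in[\bar x_j,\zeta_j]$. To the left of this interval $A_j\le\bar x_j-x_j\le|e_j|$, and to its right $A_j\le B_j$. Also $B_j\le|e_j|$ and $0<\chi(P_j)\le\varepsilon\le1/2$. This proves the bounds on $Y$.

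By (3.4), for $j<n$,

$$g_{j+1}-u_{j+1}\ge\min(g_{j+1},\psi_{j+1})-b_{j+1}=\psi_j-B_{j+1}.$$

Together with $u\ge b$ and (C4), this gives

$$O_j\ge\psi_j-E_j,\qquad I_j\ge\psi_j-E_{j-1}\qquad(1\le j\le n).\tag{A.1}$$

Hence, by (3.1),

$$W_j^+\le W_j+\varphi_j^*-\psi_j+E_j\qquad(0\le j\le n).\tag{A.2}$$

Since $I_j\le c_j(a_j-x_j)$, we also have $x_j^+-\zeta_j\le(1-c_j)(x_j-\zeta_j)+E_j$. Therefore

$$B_j^+\le(1-c_j)B_j+c_jE_j\le(1-c_j)E_{j-1}+c_jE_j\le Y.\tag{A.3}$$

We claim that

$$E_j^+\le\big(1-2\chi(P_j^+)\big)Y\qquad(0\le j\le n).\tag{A.4}$$

This is clear if $E_j^+=0$. Otherwise one of three cases occurs.

*Case 1: $E_j^+=B_{j+1}^+$.* Put $i=j+1$ and $s=c_i$. By (A.3), $E_j^+\le(1-s)E_j+sE_i$. Since $c_i\le1$,

$$e_i^+=\zeta_i-x_i^*+B_i^+/c_i\ge c_i(a_i-x_i^*)-\psi_i+B_i^+\ge\varphi_i^*+\omega-\psi_i+B_i^+.$$

With (A.2) this yields

$$W_j^++E_j^+=W_i^+-e_i^++B_i^+\le W_i+E_i-\omega.$$

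Thus $P_j^+\le P_i-\omega/2$.

*Case 2: $E_j^+=A_j^+$ and $x_j^+<\bar x_j$.* Put $i=j-1$, $y=\min(x_j,\bar x_j)$ and $\alpha=\psi_j-f_j(y)$, so that $0\le\alpha\le A_j$. By (C1) and (A.1),

$$x_j^+\ge y-f_j(y)+\psi_j-E_i=y+\alpha-E_i.$$

By (C1) again, $f_j(x_j^+)-f_j(y)=s(x_j^+-y)$ for some $s\in[1-L,1]$. Hence

$$E_j^+=\alpha-s(x_j^+-y)\le(1-s)\alpha+sE_i\le(1-s)E_j+sE_i.$$

Since $x_j^+<x_j^*$, (C1) gives $e_j^+\le f_j(x_j^+)-\varphi_j^*=\psi_j-A_j^+-\varphi_j^*$. Using (A.2) and $\varphi_i^*-\psi_i\le\varphi_j^*-\psi_j$, we obtain

$$W_j^++E_j^+=W_i^++e_j^++A_j^+\le W_i+E_i.$$

Again $P_j^+\le P_i-\omega/2$.

In both cases $s\ge s_0$, and the choice of $\lambda$ gives $2\chi(P_j^+)\le s_0\chi(P_i)$. Since $E_j\le Y$ and $E_i\le(1-\chi(P_i))Y$,

$$E_j^+\le\big(1-s\chi(P_i)\big)Y\le\big(1-2\chi(P_j^+)\big)Y.$$

*Case 3: $E_j^+=A_j^+$ and $x_j^+>\zeta_j$.* Here $0<A_j^+\le B_j^+-m$ and $B_j^+\le\psi_n$. By (A.3),

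$$E_j^+\le(1-m/\psi_n)B_j^+\le(1-2\varepsilon)Y.$$

This implies (A.4), because $\chi(P_j^+)\le\varepsilon$.

Finally, $(1-2t)/(1-t)\le1-t$ for $0\le t\le1/2$, and $\chi(P_j^+)\ge\varepsilon\exp(-2\lambda\bar P)$. Dividing (A.4) by $1-\chi(P_j^+)$ completes the proof. ◁

**Proof of Lemma 3.4:** Let $j<n$, and let $z$ be the point of $[x_{j+1}^*,\kappa_{j+1}]$ nearest to $x_{j+1}$. Then $k_{j+1}(x)\le K_{j+1,j+1}(z)$.

The concave function $g_{j+1}-\Phi_{j+1}$ is positive at both ends of this interval, hence throughout it. For $x_{j+1}\le\kappa_{j+1}$ it follows that $g_{j+1}(x_{j+1})\ge\Phi_{j+1}(z)$. For $x_{j+1}>\kappa_{j+1}$, definition (3.5) gives $g_{j+1}(x_{j+1})\ge\Phi_{j+1}(z)-\tilde B_{j+1}$. In both cases, by the second half of (iii),

$$g_{j+1}-k_{j+1}(x)\ge\sum_{i\le j}K_{i,j+1}(\kappa_{j+1})-\tilde B_{j+1}\ge\tilde\psi_j-\tilde B_{j+1}.$$

With $\tilde B_{n+1}=0$, (C4) now gives, for every $j$,

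$$x_j^+\le\max\big(x_j+g_j-f_j,\ \ x_j+g_j-\tilde\psi_j+\tilde B_{j+1}\big).$$

The second entry exceeds $\tilde\zeta_j$ by at most $(1-c_j)[x_j-\tilde\zeta_j]_++\tilde B_{j+1}$.

For $x_j\le\tilde\zeta_j$, the first entry is at most $\tilde\zeta_j+g_j(\tilde\zeta_j)-f_j(\tilde\zeta_j)<\tilde\zeta_j$, by the first half of (iii). For $x_j>\tilde\zeta_j$, it exceeds $\tilde\zeta_j$ by at most

$$x_j-\tilde\zeta_j-\tilde m\le(1-\tilde m/a_j)(x_j-\tilde\zeta_j).$$

Therefore $\tilde B_j^+\le(1-\nu)\tilde B_j+\tilde B_{j+1}$. Multiplying by $(2/\nu)^j$ and summing gives $\tilde Y^+\le(1-\nu)\tilde Y+(\nu/2)\tilde Y$. ◁
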